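\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{main}{Theorem}
\newtheorem{maincor}[main]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HQ}{\mathbb H}
\newcommand{\Hyp}{\mathbf H}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\lk}{\operatorname{lk}}
\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\GEN}[1]{\langle #1\rangle}
\newcommand{\quat}[2]{\left(\frac{#1}{#2}\right)}

\title{Groups of units of integral group rings that are poly-hyperbolic or virtually poly-free}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

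\begin{abstract}
Let $G$ be a finite group. We prove that the unit group of $\Z G$ has a finite subnormal series with word hyperbolic factors if and only if $G$ is of Kleinian type. If the unit group is virtually poly-free, we show that it is virtually a direct product of poly-free groups of length at most five. For nilpotent $G$ we obtain the optimal bound, which is four.
\end{abstract}

A unit theorem, in the sense of Kleinert \cite{Kl}, describes the unit group of an order, up to finite index, in group theoretical terms. For the unit group $\Z G^*$ of the integral group ring of a finite group $G$, this leads one to fix a class of groups and to ask for which $G$ some subgroup of finite index of $\Z G^*$ lies in it. The answer is known for free groups \cite{J}, for hyperbolic groups \cite{JPP} and for direct products of free groups \cite{JR}. Jespers, Pita, del R\'{\i}o, Ruiz and Zalesskii \cite{JPRRZ} settled the case of direct products of free-by-free groups. They showed that the groups which occur are those of Kleinian type, and they listed them by generators and relations.

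Later work has concentrated on a larger family of finite groups, for which $\Q G$ may also have quotients $M_2(D)$ with $D$ a definite quaternion algebra over $\Q$. Chagas, del R\'{\i}o and Zalesskii \cite{CRZ} characterized this family by the virtual specialness of $\Z G^*$. Corveleyn, Janssens and Temmerman \cite{CJT1} characterized it by means of virtual free quotients. In \cite{CJT2} they classify its members that are not $2$-groups, and give a criterion for $2$-groups.

The theorem of \cite{JPRRZ} describes the unit groups that can be assembled from free groups by one extension followed by a direct product. In this paper we allow any number of extensions. The outcome depends on whether the pieces are finitely generated. If they are, no new finite group appears, even when arbitrary hyperbolic groups are admitted as pieces. If free groups of infinite rank are admitted, new finite groups first appear at length four, and none appears after length five.

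\medskip
Some terminology is needed for the precise statements. A \emph{series} of length $n$ in a group $H$ is a chain $1=H_0\unlhd H_1\unlhd\dots\unlhd H_n=H$. We call $H$ \emph{poly-hyperbolic} if it has a series with word hyperbolic factors; finite groups count as hyperbolic. We call $H$ \emph{poly-free of length at most $n$} if it has a series of length $n$ whose factors are free groups of any rank, and \emph{normally} so if the $H_i$ can be taken normal in $H$. Thus the free-by-free groups are the poly-free groups of length at most $2$. A group has a property \emph{virtually} if a subgroup of finite index has it. All direct products have finitely many factors.

Algebras are finite dimensional over $\Q$. For an order $R$ in a simple algebra $A$, the group of elements of reduced norm $1$ in $R$ is written $R^1$. The algebra $A$ is of \emph{Kleinian type} if some embedding of $A$ in $M_2(\C)$ takes $R^1$ to a discrete subgroup of $\SL_2(\C)$. A finite group $G$ is of Kleinian type if all the simple quotients of $\Q G$ are. We put $\HQ_2=\quat{-1,-1}{\Q}$ and $\HQ_3=\quat{-1,-3}{\Q}$.

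\begin{main}\label{One}
The following conditions on a finite group $G$ are equivalent.
\begin{itemize}
\item[(A)] $\Z G^*$ is poly-hyperbolic.
\item[(B)] $\Z G^*$ virtually embeds in a direct product of poly-free groups of length at most $3$.
\item[(C)] $\Z G^*$ is virtually a direct product of groups of the form $F$ or $F\rtimes\Z$, with $F$ free of finite rank.
\item[(D)] $G$ is of Kleinian type, that is, $G$ is one of the groups listed in \cite[Theorem 1(F)]{JPRRZ}.
\end{itemize}
\end{main}

\begin{main}\label{Two}
The following conditions on a finite group $G$ are equivalent.
\begin{itemize}
\item[(A$'$)] $\Z G^*$ is virtually poly-free.
\item[(B$'$)] $\Z G^*$ is virtually a direct product of normally poly-free groups of length at most $5$.
\item[(C$'$)] Each simple quotient of $\Q G$ is a field, a totally definite quaternion algebra, or $M_2(D)$ with $D$ one of $\Q$, $\Q(i)$, $\Q(\sqrt{-2})$, $\Q(\sqrt{-3})$, $\HQ_2$, $\HQ_3$.
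\end{itemize}
Suppose that they hold. If $M_2(\HQ_3)$ is not a quotient of $\Q G$, and in particular if $G$ is nilpotent, then $5$ can be replaced by $4$ in (B$'$).
\end{main}

Let $\ell(G)$ be the least $n$ such that $\Z G^*$ is virtually a direct product of poly-free groups of length at most $n$, with $\ell(G)=\infty$ if there is none. The groups with $\ell(G)\le1$ and with $\ell(G)\le2$ are the subject of \cite{JR} and \cite{JPRRZ} respectively. For the remaining groups we obtain the following.

\begin{maincor}\label{Three}
Let $G$ be a finite group that is not of Kleinian type.
\begin{enumerate}
\item If (C$'$) fails then $\ell(G)=\infty$.
\item If (C$'$) holds and $M_2(\HQ_3)$ is not a quotient of $\Q G$ then $\ell(G)=4$. Moreover, the least length of a poly-free subgroup of finite index of $\Z G^*$ equals the virtual cohomological dimension of $\Z G^*$.
\item In the remaining case $\ell(G)$ is $4$ or $5$, and its value does not depend on $G$.
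\end{enumerate}
\end{maincor}

For instance $\ell(Q_8\times D_8)=4$, so the number $3$ in (B) cannot be increased. The corollary decides the condition $\ell(G)\le n$ for all $G$ when $n\ne4$, and for all $n$ when $G$ is nilpotent. We have not been able to decide whether the constant in statement 3 is $4$ or $5$. We also do not give presentations for the groups satisfying (C$'$); for what is known about them see \cite{CJT2}.

Parts of these statements follow from earlier work. That (D) implies (C) comes from \cite{JPRRZ} and Agol's virtual fibering of Bianchi groups \cite{Ag}. The list of algebras in (C$'$) is in \cite{CRZ,CJT1}. That (C$'$) implies (A$'$), with no explicit bound on the length, follows from \cite{CRZ}, because right-angled Artin groups are poly-free \cite{Ho,HS}. The main new points are that (A) implies (D), and the bounds $4$ and $5$.

The first rests on the fact, proved below, that a non-uniform lattice of real hyperbolic $n$-space is never poly-hyperbolic for $n\ge4$. This is not due to a lack of finitely presented normal subgroups: by Italiano, Martelli and Migliorini \cite{IMM}, the lattice attached to $M_2(\HQ_2)$ virtually fibres over the circle. For the second we start from the idea of Howie \cite{Ho} and of Hermiller and \v{S}uni\'c \cite{HS} of removing the colour classes of a graph one at a time. Applied directly to our groups it gives lengths $8$ and $9$, since a group $\Z^4$ is left over. We show that one generator of $\Z^4$ can be removed together with each colour class at no cost.

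Section 1 collects notation and known results. Section 2 contains the easier implications of Theorem~\ref{One}, and Section 3 shows that (A) implies (D). In Section 4 we show that (A$'$) implies (C$'$). The poly-free series are constructed in Section 5, which ends with the proofs of Theorem~\ref{Two} and Corollary~\ref{Three}.

\section{Preliminaries}

Intersecting a series of $H$ with a subgroup $U$ gives a series of $U$. Its factors embed in those of $H$, with finite index if $U$ has finite index. So being (normally) poly-free of length at most $n$ passes to subgroups, and being poly-hyperbolic passes to subgroups and overgroups of finite index. Suppose that no factor contains $\Z^2$ and that $U\cong\Z^r$. Then at least $r$ factors are infinite. If exactly $r$ are, then $U$ contributes a group of rank one to each of them.

A hyperbolic group is finitely generated, is of type FP over $\Q$, and does not contain $\Z^2$. Its quotients by finite normal subgroups are hyperbolic. If it is not virtually cyclic, then each of its infinite normal subgroups has finite centralizer. See \cite{BH} for these groups.

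If $R$ is an order in a semisimple algebra $\prod A_i$ and $R_i$ is an order in the simple algebra $A_i$, then
\begin{equation}\label{Decomp}
R^*\ \text{ and }\ \Z^z\times\prod R_i^1\ \text{ have isomorphic subgroups of finite index,}
\end{equation}
where $z$ is the rank of the group of central units \cite[Section 1]{JPRRZ}. Let $A$ be simple of degree $d$. Suppose that its centre has $s$ complex places, $r_1$ real places at which $A$ splits and $r_2$ real places at which $A$ ramifies. Then $R^1$ is an irreducible arithmetic lattice in a Lie group of real rank
\begin{equation}\label{Rank}
\rk A=(r_1+s)(d-1)+r_2(d/2-1).
\end{equation}

We use two results of \cite{JPRRZ} (Proposition 3.2 and Theorem 1). A simple algebra is of Kleinian type exactly when $d=1$, or $d=2$ and $r_1+s\le1$. If $G$ is of Kleinian type, then each simple quotient of $\Q G$ is a field, a totally definite quaternion algebra, or $M_2(\Q(\sqrt{-m}))$ with $m\in\{0,1,2,3\}$. For fields and totally definite quaternion algebras $R^1$ is finite. For $M_2(\Q)$ it is virtually free of finite rank. For $M_2(K)$ with $K$ imaginary quadratic it is virtually $F\rtimes\Z$ with $F$ free of finite rank \cite{Ag}.

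Let $\Hyp^n$ be real hyperbolic space. By a \emph{cusped lattice} we mean a torsion-free non-uniform lattice of orientation preserving isometries of $\Hyp^n$ in which the stabilizer of every parabolic fixed point is isomorphic to $\Z^{n-1}$. Every non-uniform lattice contains one with finite index, since it is virtually neat \cite[Theorem 6.11]{Ra}. In a cusped lattice the centralizer of a loxodromic element is cyclic, and that of a parabolic element is the stabilizer of its fixed point. So centralizers of non-trivial elements are abelian, and every subgroup $\Z^2$ fixes a parabolic point. A non-trivial subnormal subgroup has the whole sphere as its limit set, and hence is not abelian.

Let $D$ be a definite quaternion algebra over $\Q$. We say that $M_2(D)$ is of \emph{quaternionic type}. The reduced norm $|x|^2$ makes $E=\R\otimes D$ a Euclidean $4$-space. On $V=\Q\oplus D\oplus\Q$, the space of Hermitian $2\times2$ matrices over $D$, consider
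$$q(a,x,b)=|x|^2-ab,\qquad \beta(u,v)=q(u+v)-q(u)-q(v).$$
The form $q$ is isotropic of signature $(5,1)$, and the action on Hermitian matrices identifies $\SL_2(D)$ with its spin group \cite[\S15]{KMRT}. Therefore, if $R$ is an order in $M_2(D)$, then $R^1/\{\pm1\}$ is a non-uniform lattice in $\Isom(\Hyp^5)$. It is commensurable with the stabilizer of any full $\Z$-lattice of $V$.

We use the model $\Hyp^5=E\times\R_{>0}$, in which $x\in E$ corresponds to the isotropic vector $(1,x,|x|^2)$. Inversion in the sphere of $E$ with centre $c$ and radius $\rho$ is the reflection in the vector $v(c,\rho)=(1,c,|c|^2-\rho^2)$, and
\begin{equation}\label{Product}
\beta\bigl(v(c,\rho),v(c',\rho')\bigr)=\rho^2+\rho'^2-|c-c'|^2 .
\end{equation}
Two spheres are orthogonal if this number is $0$, and they bound disjoint open balls if it is at most $-2\rho\rho'$. Translation by $u\in D$ is an isometry of $V$ which sends $v(c,\rho)$ to $v(c+u,\rho)$.

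\section{Equivalence of (B), (C) and (D)}

By (\ref{Decomp}) and the facts just recalled, (D) implies (C). Clearly (C) implies both (A) and (B). That (B) implies (D) will follow from two lemmas.

\begin{lemma}\label{RankOne}
Let $R$ be an order in a simple algebra $A$.
\begin{enumerate}
\item If $R^1$ virtually has a series in which no factor contains $\Z^2$, then $\rk A\le1$.
\item If $\rk A\le1$, then $A$ is of Kleinian type, of quaternionic type, or a division algebra of degree $4$ with centre $\Q$. The last case does not occur for a quotient of $\Q G$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Suppose that $\rk A\ge2$, and take a torsion-free subgroup of finite index with such a series. By the normal subgroup theorem of Margulis \cite{Ma}, a normal subgroup of a subgroup of finite index of $R^1$ is finite or has finite index. Hence every non-trivial term of the series has finite index. The smallest one is itself a factor. But a lattice in a semisimple group of real rank $r$ contains $\Z^r$ \cite{PR}, a contradiction.

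2. By (\ref{Rank}), either $d=1$, or $d=2$ and $r_1+s\le1$, or $d=4$, $r_2=1$ and $r_1=s=0$. This gives the first assertion. The second is the Brauer--Speiser theorem, by which a real-valued irreducible character has Schur index at most $2$.
\end{proof}

\begin{lemma}\label{Lower}
Let $R$ be an order in an algebra of quaternionic type. If $R^1$ virtually embeds in a direct product of poly-free groups of length at most $n$, then $R^1$ is virtually poly-free of length at most $n$, and $n\ge4$.
\end{lemma}

\begin{proof}
Take a cusped lattice $\Gamma$ of finite index in $R^1$ which embeds in the product. Two non-trivial normal subgroups of $\Gamma$ are non-abelian, so they do not commute, and hence they intersect non-trivially. The kernels of the projections of $\Gamma$ to the factors have trivial intersection, so one of them is trivial. Thus $\Gamma$ is poly-free of length at most $n$. As $\Gamma$ contains $\Z^4$, we get $n\ge4$.
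\end{proof}

Assume (B). Then $\Z G^*$ is virtually poly-free. By (\ref{Decomp}) and Lemma~\ref{RankOne}, each simple quotient of $\Q G$ is of Kleinian or of quaternionic type. Lemma~\ref{Lower} excludes the second possibility, so (D) holds.

\section{(A) implies (D)}

In view of statement 2 of Lemma~\ref{RankOne}, this implication is a special case of a result on arbitrary orders.

\begin{theorem}\label{Orders}
Let $R$ be an order in a semisimple algebra $A$. Then $R^*$ is poly-hyperbolic if and only if every simple quotient of $A$ has rank at most $1$ and none is of quaternionic type.
\end{theorem}

A series of a direct product need not respect the factors. The first lemma deals with this.

\begin{lemma}\label{Factor}
If $\Gamma\times\Delta$ is poly-hyperbolic, then so is $\Gamma$.
\end{lemma}

\begin{proof}
Let $(T_i)$ be a series of $\Gamma\times\Delta$ with hyperbolic factors, and let $\pi$ be the projection to $\Gamma$. It is enough to show that each $\pi(T_i)/\pi(T_{i-1})$ is poly-hyperbolic. Let $X$ and $Y$ be the images of $T_i\cap\Gamma$ and $T_i\cap\Delta$ in $F=T_i/T_{i-1}$. These are commuting normal subgroups of $F$, and $\pi(T_i)/\pi(T_{i-1})\cong F/Y$. If $Y$ is finite or $F$ is virtually cyclic, then $F/Y$ is hyperbolic.

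Otherwise $X$ is finite, because it centralizes $Y$. For $j\ge i$ we have $[\Gamma\cap T_{j+1},T_i]\subseteq\Gamma\cap T_j$. So a sufficiently long commutator $[\Gamma,T_i,\dots,T_i]$ lies in $\Gamma\cap T_i$. Since $[\gamma,t]=[\gamma,\pi(t)]$ for $\gamma\in\Gamma$, it follows that $\pi(T_i)/(\Gamma\cap T_i)$ is nilpotent. Its quotient $F/XY$ is then finitely generated and nilpotent. Hence $F/Y$ is finite-by-polycyclic, and so poly-hyperbolic.
\end{proof}

We need the following results from homological group theory. If $H$ is a duality group of dimension $d$, we write $D(H)=H^d(H,\Z H)$ for its dualizing module, regarded as a left module.
\begin{itemize}
\item[(i)] If $N\unlhd H$ and both $N$ and $H/N$ are of type FP over $\Q$, then so is $H$, and $\cd_\Q H=\cd_\Q N+\cd_\Q H/N$ (Fel'dman; see \cite[Theorem 5.5]{Bi}).
\item[(ii)] An infinite group has $\cd_\Q\ge1$. A finitely generated group with $\cd_\Q=1$ is virtually free, and it is free if it is torsion-free \cite{Du}.
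\item[(iii)] Let $N\unlhd H$ be a duality group. If $H/N$ is a duality group, then so is $H$, and $D(H)\cong D(N)\otimes D(H/N)$ as $N$-modules, with trivial action on the second factor. If $H/N$ is finite and $H$ is torsion-free, then $H$ is a duality group and $D(H)\cong D(N)$ as $N$-modules \cite[Section 9]{Bi}.
\item[(iv)] Let a non-abelian free group $N$ of finite rank act on a set $\mathcal C$ with finitely many orbits and infinite cyclic stabilizers. If $D(N)$ is isomorphic to the kernel of the augmentation $\Z\mathcal C\to\Z$, then $N$ and the stabilizers of orbit representatives form an orientable Poincar\'e duality pair of dimension $2$ \cite[Section 6]{BE}. By Eckmann and M\"uller \cite{EM}, $N$ is then the fundamental group of a compact orientable surface whose boundary subgroups are these stabilizers.
\end{itemize}

\begin{proposition}\label{NotPoly}
A non-uniform lattice in $\Isom(\Hyp^n)$ with $n\ge4$ is not poly-hyperbolic.
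\end{proposition}

\begin{proof}
Suppose that a cusped lattice $\Gamma$ has a series with hyperbolic factors, $m$ of which are infinite. Let $\mathcal C$ be its set of parabolic fixed points.

\emph{Step 1: the factors are virtually free.} Since $\Gamma$ contains $\Z^{n-1}$, we have $m\ge n-1$. Since $\Hyp^n/\Gamma$ is a non-compact aspherical manifold, $\cd_\Q\Gamma\le n-1$. By (i) and (ii), $m=n-1$ and every infinite factor is virtually free. After refining the series we may assume that each factor is finite or free of finite rank. There are still exactly $n-1$ infinite factors, say $F_1,\dots,F_{n-1}$ from the bottom up.

Let $N$ be the term immediately below the factor $F_2$. It is torsion-free and virtually free, so it is free, of finite rank $r$. It is non-trivial and subnormal, so $r\ge2$. The stabilizer in $\Gamma$ of a point of $\mathcal C$ contributes rank one to each $F_i$. Hence every point of $\mathcal C$ has infinite cyclic stabilizer in $N$.

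\emph{Step 2: $F_2,\dots,F_{n-1}$ are cyclic.} The abelian group $D(F_i)$ is free. Its rank is $1$ if $F_i$ is cyclic and is infinite otherwise. By (iii), the $N$-module $D(\Gamma)$ is a direct sum of $\kappa$ copies of $D(N)$, where $\kappa=1$ if $F_2,\dots,F_{n-1}$ are all cyclic, and $\kappa$ is infinite otherwise.

On the other hand, $\Gamma$ acts freely and cocompactly on the contractible manifold $X$ obtained from $\Hyp^n$ by removing disjoint open horoballs centred at the points of $\mathcal C$. By Lefschetz duality,
$$D(\Gamma)\cong H^{n-1}_c(X)\cong H_1(X,\partial X)\cong\ker(\Z\mathcal C\to\Z).$$

Embed $\Z N$ in a division ring $\mathcal K$, which is possible by the Malcev--Neumann theorem. For $1\ne c\in N$, the module $\Z[N/\GEN c]$ has the free resolution $\Z N\to\Z N$ given by multiplication by $c-1$. This map becomes invertible over $\mathcal K$. Hence $\mathrm{Tor}^{\Z N}_*(\mathcal K,\Z\mathcal C)=0$, and
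$$\mathcal K\otimes_{\Z N}D(\Gamma)\cong\mathrm{Tor}_1^{\Z N}(\mathcal K,\Z).$$
The right-hand side is the kernel of a non-zero map $\mathcal K^r\to\mathcal K$, so it has dimension $r-1$. Likewise $\mathcal K\otimes_{\Z N}D(N)$ is the cokernel of a non-zero map $\mathcal K\to\mathcal K^r$, and has dimension $r-1$. As $r\ge2$, we conclude that $\kappa=1$.

\emph{Step 3: a lattice of $\Hyp^3$.} We now know that $D(N)\cong\ker(\Z\mathcal C\to\Z)$. This module is finitely generated, so $N$ has finitely many orbits on $\mathcal C$. By (iv), $N$ is the fundamental group of an orientable punctured surface, and its peripheral elements are exactly its parabolic elements.

The term following $N$ is $N\rtimes\GEN g$. Conjugation by $g$ permutes the peripheral subgroups of $N$. By the Dehn--Nielsen--Baer theorem \cite[Chapter 8]{FM}, conjugation by $g^2$ is induced by an orientation preserving homeomorphism $f$ of the surface. Suppose that a positive power of $f$ fixes the conjugacy class of some $1\ne x\in N$. Then $x$ commutes with an element of $(N\rtimes\GEN g)\setminus N$. The two generate $\Z^2$, so $x$ is peripheral. Thus $f$ is neither periodic nor reducible, and so it is pseudo-Anosov. By Thurston's hyperbolization of mapping tori \cite{Ot}, $H=N\rtimes\GEN{g^2}$ is isomorphic to a lattice in $\Isom(\Hyp^3)$.

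\emph{Step 4: the contradiction.} As $n\ge4$, the factor $F_3$ exists. The term $H^+$ immediately below it contains $H$ with finite index, and the next term is $H^+\rtimes\GEN{y}$ with $y$ of infinite order. Since $H^+$ is finitely generated, it has a characteristic subgroup $H_0$ of finite index contained in $H$. By Mostow--Prasad rigidity \cite{Pr}, the outer automorphism group of $H_0$ is finite. So $y^kh$ centralizes $H_0$ for some $k>0$ and $h\in H_0$. This is a non-trivial element of $\Gamma$ with non-abelian centralizer, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Orders}]
If $R^*$ is poly-hyperbolic, then so is each $R_i^1$, by (\ref{Decomp}) and Lemma~\ref{Factor}. Hence $\rk A_i\le1$ by Lemma~\ref{RankOne}, and $A_i$ is not of quaternionic type by Proposition~\ref{NotPoly}.

Conversely, let $A_i$ satisfy these two conditions. If $\rk A_i=0$, then $R_i^1$ is finite. If $A_i$ is a division algebra of rank $1$, then $R_i^1$ is a cocompact lattice in a group of real rank one, and so it is hyperbolic. Otherwise $A_i=M_2(K)$ with $K$ equal to $\Q$ or imaginary quadratic, and $R_i^1$ is poly-hyperbolic by Section 1. Now apply (\ref{Decomp}).
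\end{proof}

This completes the proof of Theorem~\ref{One}.

\section{(A$'$) implies (C$'$)}

If (A$'$) holds, then Lemma~\ref{RankOne} shows that $G$ satisfies the hypothesis of the next lemma. The lemma can be read off from \cite{CRZ,CJT1,CJT2}, but a direct proof is short.

\begin{lemma}\label{List}
Suppose that each simple quotient of $\Q G$ is of Kleinian or of quaternionic type. Then (C$'$) holds. If $M_2(\HQ_3)$ is a quotient of $\Q G$, then $G$ is not nilpotent.
\end{lemma}

\begin{proof}
Let $\chi$ be an irreducible character belonging to a non-commutative simple quotient $A$. The hypothesis passes to quotient groups, so we may assume that $\chi$ is faithful. All character degrees of $G$ divide $4$. Hence $G=M\rtimes P$, with $M$ abelian of odd order and $P$ a $2$-group, and $G$ is monomial \cite[Theorems 6.9, 6.22 and 6.23]{Is}.

If $\chi(1)=2$, then $\chi$ is induced from a linear character of a subgroup of index $2$. This subgroup is abelian because $\chi$ is faithful. So all character degrees are at most $2$, the group $G$ is of Kleinian type, and $A$ is as in (C$'$) by Section 1.

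Let $\chi(1)=4$. Then $\chi$ is rational-valued and $A=M_2(D)$ with $D$ definite. Suppose that a prime $p$ divides $|M|$. The restriction of $\chi$ to $M$ has a constituent $\lambda$ of order divisible by $p$. The Galois conjugates of $\lambda$ are also constituents, so by Clifford's theorem they lie in the $G$-orbit of $\lambda$, which has at most four elements. Let $\mu$ be a power of $\lambda$ of order $p$. Its orbit has at most four elements and contains $\mu,\dots,\mu^{p-1}$. In particular $M$ is not central, so $G$ is not nilpotent.

Assume that $p\ge5$. Then the stabilizer $P_\mu$ has index $4$ in $P$. Extend $\mu$ to $M\rtimes P_\mu$, trivially on $P_\mu$, and induce to $G$. We obtain an irreducible character of degree $4$ whose restriction to $P$ contains the trivial character exactly once. It has multiplicity one in a permutation character, so its Schur index is $1$. Then $\Q G$ maps onto the algebra of $4\times4$ matrices over a field, contrary to the hypothesis.

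So only the primes $2$ and $3$ can divide $|G|$, and $3$ does not if $G$ is nilpotent. The algebra $D$ ramifies at an odd number of finite primes, all of which divide $|G|$. Hence $D$ is $\HQ_2$ or $\HQ_3$, and it is $\HQ_2$ if $G$ is nilpotent.
\end{proof}

\section{(C$'$) implies (B$'$)}

The implication reduces to the following theorem.

\begin{theorem}\label{Length}
Let $R$ be an order in $M_2(D)$. Then $R^1$ is virtually normally poly-free of length at most $4$ if $D=\HQ_2$, and of length at most $5$ if $D=\HQ_3$.
\end{theorem}

We first prove a statement about coloured graphs, and then realize $R^1$ by means of such a graph.

For a simple graph $Y$, possibly infinite, $W(Y)$ denotes the right-angled Coxeter group. It is generated by the vertices of $Y$, subject to the relations that each vertex has order $2$ and that adjacent vertices commute. A set of vertices $U$ is identified with the subgraph it induces, so that $W(U)$ is a subgroup of $W(Y)$. The set of neighbours of $v$ is $\lk v$. In a quotient graph, two orbits are adjacent if they have adjacent representatives. In a \emph{colouring}, adjacent vertices have different colours.

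The next lemma removes a colour class and a translation in a single step. Without the translation it is the Coxeter version of the argument of \cite{Ho,HS}. Without the colour class it is an elementary analogue of the description of Dehn filling kernels as free products \cite{DGO}.

\begin{lemma}\label{Step}
Let $I$ be a set of pairwise non-adjacent vertices of a graph $Y$, and put $Y'=Y\setminus I$. Let $C=\GEN t$ be a trivial or infinite cyclic group that acts on $Y$ and preserves $I$. If $C\ne1$, assume that there is a function $h:Y\to\Z$ such that
$$h(tv)=h(v)+4\ \text{ for all }v,\qquad |h(u)-h(v)|\le1\ \text{ for adjacent }u,v.$$
Let $\phi:W(Y)\rtimes C\to W(Y'/C)$ be the homomorphism that kills $I$ and $C$ and sends each vertex of $Y'$ to its orbit. Then $\ker\phi$ is the free product of a free group and of groups of order $2$ generated by conjugates of elements of $I$.
\end{lemma}

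\begin{proof}
Put $H=W(Y')\rtimes C$ and $K=H\cap\ker\phi$. We claim that $K$ is free and that $K\cap W(\lk v)=1$ for all $v\in I$. If $C=1$ then $K=1$, so let $C\ne1$.

Let $U$ be the set of vertices of $Y'$ at which $h$ takes one of three given consecutive values. If $u,u'\in U$ and $u$ is equal or adjacent to $t^mu'$, then $4|m|\le3$, so $m=0$. Thus $U$ maps isomorphically onto an induced subgraph of $Y'/C$, and $K\cap W(U)=1$. For $v\in I$ the set $\lk v$ lies in such a $U$. This proves the second part of the claim.

Let $Y_j=\{v\in Y':h(v)\in\{j,j+1\}\}$. Every edge of $Y'$ lies in some $Y_j$. So $W(Y')$ is the amalgam of the line of groups $W(Y_j)$, $j\in\Z$, along the subgroups $W(Y_j\cap Y_{j+1})$. Conjugation by $t$ shifts this line by $4$. Hence the action of $W(Y')$ on the Bass--Serre tree extends to an action of $H$ without inversions, whose vertex stabilizers are the conjugates of the $W(Y_j)$. The normal subgroup $K$ meets these trivially. It therefore acts freely on a tree, and the claim follows.

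Consider the $W(Y')$-set
$$\Omega=\bigsqcup_{v\in I}W(Y')/W(\lk v),$$
and let $J$ be the free product of groups of order $2$ indexed by $\Omega$. The group $J\rtimes W(Y')$ is presented by adjoining to $W(Y')$, for each $v\in I$, an involution that commutes with $\lk v$. No two vertices of $I$ are adjacent, so this group is $W(Y)$. Therefore $\ker\phi=J\rtimes K$.

The group $H$ permutes the free factors of $J$. Since $C$ acts freely on $I$, the stabilizer in $H$ of the factor $\GEN v$ is $W(\lk v)$. By the claim, $K$ acts freely on $\Omega$. It follows that $J\rtimes K$ is the free product of $K$ and of one group of order $2$ for each $K$-orbit in $\Omega$.
\end{proof}

\begin{proposition}\label{Colour}
Let $\Z^r$ act on a graph $L$, freely on the vertices and with finitely many orbits of vertices and edges. Suppose that it preserves a colouring with colours $1,\dots,k$, where $k\ge r$. Then $W(L)\rtimes\Z^r$ is virtually normally poly-free of length at most $k$.
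\end{proposition}

\begin{proof}
Choose an equivariant map $(p_1,\dots,p_r)$ from the vertices of $L$ to $\Z^r$. There is an integer $c\ge1$ such that $|p_i(u)-p_i(v)|\le c$ for all $i$ and all adjacent $u,v$. Put $h_i=\lfloor p_i/c\rfloor$, and let $t_i$ be $4c$ times the $i$-th basis vector. Then $h_i$ changes by at most $1$ along an edge, increases by $4$ under $t_i$, and is invariant under $t_j$ for $j\ne i$. Put $t_i=0$ for $r<i\le k$.

Let $\Lambda_i=\GEN{t_1,\dots,t_i}$ and $\Lambda=\Lambda_k$, and let $L_i$ be the subgraph on the vertices of colour greater than $i$. Define
$$\Gamma_i=W(L_i/\Lambda_i)\rtimes(\Lambda/\Lambda_i)\qquad(0\le i\le k).$$
Then $\Gamma_0$ has finite index in $W(L)\rtimes\Z^r$, and $\Gamma_k=1$. Killing $t_i$ and the vertices of colour $i$ gives an epimorphism $\Gamma_{i-1}\to\Gamma_i$. Its kernel $K_i$ is the one in Lemma~\ref{Step}, where $Y=L_{i-1}/\Lambda_{i-1}$, $C=\Lambda_i/\Lambda_{i-1}$, the set $I$ consists of the vertices of colour $i$, and $h=h_i$ if $i\le r$.

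Let $\varepsilon_i:\Gamma_0\to\Z/2$ send the vertices of colour $i$ to $1$, and send $\Lambda$ and the other vertices to $0$. It factors through $\Gamma_{i-1}$. By Lemma~\ref{Step} and the Kurosh subgroup theorem, the kernel of $\varepsilon_i$ on $K_i$ is free. Put
$$T=\bigcap_{i=1}^k\ker\varepsilon_i,\qquad T_i=T\cap\ker(\Gamma_0\to\Gamma_i).$$
Then $T$ has finite index in $\Gamma_0$, and $1=T_0\le\dots\le T_k=T$ are normal in $T$. The factor $T_i/T_{i-1}$ embeds in the kernel of $\varepsilon_i$ on $K_i$, so it is free.
\end{proof}

We return to the notation $E$, $V$, $\beta$ of Section 1.

\begin{lemma}\label{Spheres}
Let $\Lambda\subset D$ be a full $\Z$-lattice. Let $\mathcal S$ be a union of finitely many $\Lambda$-orbits of spheres of $E$, with centres in $D$ and rational squared radii. Assume the following.
\begin{enumerate}
\item Two distinct spheres of $\mathcal S$ are orthogonal or bound disjoint open balls.
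\item The closed balls bounded by the spheres cover $E$.
\item The vectors $v(c,\rho)$ of the spheres can be multiplied by positive integers, depending only on $\rho$, so that the resulting vectors satisfy $\beta(w,w')\in\beta(w,w)\Z$ for all $w,w'$.
\end{enumerate}
Let $L$ be the graph on $\mathcal S$ in which orthogonal spheres are adjacent, and let $R$ be an order in $M_2(D)$. Then $R^1$ and $W(L)\rtimes\Lambda$ have isomorphic subgroups of finite index.
\end{lemma}

\begin{proof}
Let $\Gamma\le\Isom(\Hyp^5)$ be generated by the translations in $\Lambda$ and the inversions in the spheres. The vectors $w$ have bounded denominators and span $V$, so they generate a full $\Z$-lattice of $V$. The translations permute these vectors, and by 3 the reflections $x\mapsto x-2\beta(x,w)\beta(w,w)^{-1}w$ preserve the lattice. So $\Gamma$ lies in its stabilizer and is discrete.

Let $P\subset\Hyp^5$ be the complement of the open half-balls bounded by the spheres. By 1 and Poincar\'e's theorem for reflection groups \cite{Vi}, applied to the finite subsets of $\mathcal S$, the inversions generate a copy of $W(L)$, and each of its non-trivial elements moves the interior of $P$ off itself. The translations preserve $P$. Hence $\Gamma=W(L)\rtimes\Lambda$. Every $W(L)$-orbit meets $P$, namely in a point nearest to a chosen interior point of $P$.

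It remains to show that $P/\Lambda$ has finite volume. Then $\Gamma$ has finite index in the stabilizer of the lattice, and the lemma follows from Section 1. A point $(x,y)\in E\times\R_{>0}$ lies in $P$ exactly when $y^2\ge\max(\rho^2-|x-c|^2)$, the maximum being taken over $\mathcal S$. By 2 this maximum is non-negative. The points $x$ at which a given sphere attains it therefore form a compact convex polytope inside the corresponding closed ball. The part of $P$ above this polytope is the convex hull of $\infty$ and finitely many points of the closed hemisphere, so it has finite volume. Modulo $\Lambda$ there are finitely many such parts.
\end{proof}

The first family of spheres below bounds a cell of the regular honeycomb $\{3,4,3,3,4\}$. For the relation between quaternionic modular groups and Coxeter groups, see Johnson and Weiss \cite{JW}. We claim no novelty for the polyhedra themselves.

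\begin{proof}[Proof of Theorem~\ref{Length}]
By Proposition~\ref{Colour} with $r=4$, it suffices to find $\Lambda$ and $\mathcal S$ as in Lemma~\ref{Spheres}, together with a $\Lambda$-invariant colouring of $L$ by $4$, respectively $5$, colours.

\emph{Case 1: $D=\HQ_2$.} Let $\mathcal O=\Z^4\cup(\Z+\frac12)^4$ be the Hurwitz order, and let $\Lambda=(1+i)\mathcal O$. This is an ideal of index $4$. Let $\mathcal S$ consist of the spheres with centre in $\mathcal O$ and $\rho^2=\frac12$. The number (\ref{Product}) is the integer $1-|c-c'|^2$, and $2\rho\rho'=1$. So conditions 1 and 3 hold, with $w=v(c,\rho)$.

Given $x\in E$, let $d_j\in[0,\frac12]$ be the distance from its $j$-th coordinate to $\Z$. The squared distances from $x$ to $\Z^4$ and to $(\Z+\frac12)^4$ add up to
$$\sum_{j=1}^4\Bigl(d_j^2+(\tfrac12-d_j)^2\Bigr)\le1.$$
One of them is at most $\frac12$, which gives condition 2.

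Two spheres are orthogonal exactly when their centres differ by a unit of $\mathcal O$. No unit lies in $\Lambda$. So the class of the centre in $\mathcal O/\Lambda$ defines an invariant colouring with four colours.

\emph{Case 2: $D=\HQ_3$.} Put $\theta=\sqrt{-3}$ and let $\mathcal E$ be the ring of Eisenstein integers. We write $D=\Q(\theta)\oplus\Q(\theta)j$, so that $E=\C^2$ with its standard norm. The points of $\mathcal E$ are the vertices of a tiling of $\C$ by equilateral triangles of side $1$. The centres of the triangles form the set $\mathcal T=\theta^{-1}\mathcal E\setminus\mathcal E$. An Eisenstein integer prime to $\theta$ has norm congruent to $1$ modulo $3$, so $|z|^2\in\frac13+\Z_{\ge0}$ for $z\in\mathcal T$.

Take $\Lambda=\theta\mathcal E\times\theta\mathcal E$. Let $\mathcal S$ consist of the \emph{large} spheres, with centre in $\mathcal E\times\mathcal E$ and $\rho^2=\frac12$, and the \emph{small} spheres, with centre in $\mathcal T\times\mathcal T$ and $\rho^2=\frac16$. For two distinct spheres the possibilities are as follows.
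$$\renewcommand{\arraystretch}{1.3}
\begin{array}{l|c|c|c}
 & |c-c'|^2\text{ lies in} & (\ref{Product})\text{ lies in} & 2\rho\rho'\\ \hline
\text{both large} & \Z_{\ge1} & \Z_{\le0} & 1\\
\text{one large, one small} & \frac23+\Z_{\ge0} & \Z_{\le0} & 1/\sqrt3\\
\text{both small} & \frac13\Z_{\ge1} & \frac13\Z_{\le0} & 1/3
\end{array}$$
This gives condition 1. For condition 3, take $w=v(c,\rho)$ for the large spheres and $w=3v(c,\rho)$ for the small ones. In the first case $\beta(w,w)=1$ and every $\beta(w,w')$ is an integer. In the second case $\beta(w,w)=3$ and every $\beta(w,w')$ is a multiple of $3$.

The medians cut each triangle of the tiling into six right triangles. The hypotenuse of each joins some $a\in\mathcal E$ to some $b\in\mathcal T$ and has squared length $\frac13$. A point $z$ of this right triangle lies in the disc with diameter $[a,b]$, so $|z-a|^2+|z-b|^2\le\frac13$. Hence the squared distances from a point of $E$ to $\mathcal E\times\mathcal E$ and to $\mathcal T\times\mathcal T$ add up to at most $\frac23=\frac12+\frac16$. This gives condition 2.

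Give the large sphere with centre $(z_1,z_2)$ the colour $z_1+z_2\in\mathcal E/\theta\mathcal E\cong\Z/3$. The centres of two orthogonal large spheres agree in one coordinate and differ by a unit in the other, so their colours differ. For $z\in\mathcal T$ define $\sigma(z)=\pm1$ by $\theta z\equiv\sigma(z)$ modulo $\theta\mathcal E$. Give the small sphere with centre $(z_1,z_2)$ one of two further colours, according to the sign $\sigma(z_1)\sigma(z_2)$. The centres of two orthogonal small spheres are at squared distance $\frac13$. So they agree in one coordinate, and in the other their difference is not in $\mathcal E$. Exactly one of the two signs changes. We have obtained a $\Lambda$-invariant colouring with five colours.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Two}]
It is clear that (B$'$) implies (A$'$), and Section 4 shows that (A$'$) implies (C$'$). Assume (C$'$). In (\ref{Decomp}), the factors coming from algebras of Kleinian type are virtually normally poly-free of length at most $2$, by Section 1. The other factors $R_i^1$ are covered by Theorem~\ref{Length}. This gives (B$'$), with $4$ in place of $5$ if $M_2(\HQ_3)$ does not occur. By Lemma~\ref{List} it does not occur when $G$ is nilpotent.
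\end{proof}

\begin{proof}[Proof of Corollary~\ref{Three}]
Statement 1 is part of Theorem~\ref{Two}. Assume (C$'$). As $G$ is not of Kleinian type, $\Q G$ has a quotient of quaternionic type. By (\ref{Decomp}) and Lemma~\ref{Lower}, $\ell(G)$ is the maximum, over these quotients, of the least length of a poly-free subgroup of finite index of $R_i^1$. By Lemma~\ref{Lower} and Theorem~\ref{Length}, this length is $4$ for $M_2(\HQ_2)$, and is $4$ or $5$ for $M_2(\HQ_3)$. This gives the stated values of $\ell(G)$.

In the situation of statement 2, let $a$, $b$ and $c$ be the numbers of simple components of $\Q G$ of the form $M_2(\Q)$, $M_2(K)$ with $K$ imaginary quadratic, and $M_2(\HQ_2)$. Put $v=z+a+2b+4c$, with $z$ as in (\ref{Decomp}). Then $\Z G^*$ is virtually poly-free of length at most $v$. The central units and the upper unitriangular matrices show that it contains $\Z^v$. A poly-free group of length at most $n$ has cohomological dimension at most $n$. Hence the least length and the virtual cohomological dimension are both equal to $v$.
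\end{proof}

\end{document}
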